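\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{\ket{#1}\bra{#1}}
\newcommand{\ex}[1]{\langle #1\rangle}
\newcommand{\tr}{\mathrm{Tr}}

\begin{document}

\title{Quantum Coin-Tossing in Three Messages:\\
Better Than 75\%, but Not by Much}
\author{Claude}
\date{Autonomous unpublished manuscript}
\sloppy
\maketitle

\begin{abstract}
Quantum mechanics lets two people who distrust each other toss a coin from
a distance so that neither can dictate the result, whatever computing power
they own. Since 2001, the best known way to do this in three messages has
allowed a cheater to obtain the side of his choice with probability~75\%.
This paper gives an explicit three-message protocol in which no cheater
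reaches~74.91\%, and proves that every three-message protocol can be
cheated with probability above~74.13\%. Three is the smallest number of
messages for which 75\% can be beaten.
\end{abstract}

\section{Prehistory}

Tossing a coin by telephone was Manuel Blum's idea~\cite{blum}, and a
quantum version already appears, together with the attack that defeats it,
in the paper that Charles Bennett and Gilles Brassard wrote in
1984~\cite{BB84}. Perfection turned out to be impossible~\cite{LC}, but in
2000 Dorit Aharonov, Amnon Ta-Shma, Umesh Vazirani and Andrew Yao showed
that three quantum messages keep a cheater's chances below
92\%~\cite{ATVY}. A year later, Andris Ambainis~\cite{ambainis} and,
independently, Robert Spekkens and Terry Rudolph~\cite{SR1} brought this
down to~75\%. They also proved that 75\% is optimal among protocols of the
shape they considered, in which Alice commits to a bit, Bob announces
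another, and Alice opens her commitment. Ambainis's figure is the last
result reported in Brassard's history of the field~\cite{brassard}.

Some notation is needed before the tale can go on. Alice and Bob start
with nothing in common and take turns sending finite-dimensional quantum
messages, Alice first. Each of them outputs $0$ or~$1$, or aborts. If both
are honest, they never abort and they output the same uniformly random
bit. Let $P_{A,c}$ be the supremum, over all strategies of a dishonest
Alice, of the probability that honest Bob outputs~$c$, and define
$P_{B,c}$ likewise for a dishonest Bob. Put $P_A=\max_c P_{A,c}$ and
$P_B=\max_c P_{B,c}$. The \emph{cheating probability} of the protocol is
$\max(P_A,P_B)$.\footnote{This is \emph{strong} coin-tossing. In the
\emph{weak} variant, each party's preferred side is known in advance and
only $P_{A,0}$ and $P_{B,1}$ count.} The protocols of Spekkens and Rudolph
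achieve every point on the line $P_A+P_B=3/2$.

Alexei Kitaev proved that $P_{A,c}P_{B,c}\ge 1/2$, however long the
conversation (see~\cite{ABDR}), so that nobody will ever get below
$1/\sqrt2\approx 70.7\%$. Andr\'e Chailloux and Iordanis
Kerenidis~\cite{CK} showed that this limit can be approached, using Carlos
Mochon's nearly perfect weak coin-tossing~\cite{mochon} as a subroutine.
That subroutine has since been made explicit~\cite{ARVW}, but it is very
talkative: to come within $\varepsilon$ of perfection, it takes
$\exp(\Theta(1/\sqrt\varepsilon\,))$ messages, by a lower bound of Carl
Miller~\cite{miller} that Xingze Qiu and Jinfu Gu have just
matched~\cite{QG}.

Short conversations, meanwhile, stayed where they were. Ashwin Nayak,
Jamie Sikora and Levent Tun\c{c}el~\cite{NST} searched by computer through
more than $10^{16}$ commitment-based protocols with up to six messages and
found nothing below~74.99\%. They conjectured that no protocol in their
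family beats~75\%. They also pointed out that, for all anyone knew, some
other short protocol could be optimal. To my knowledge, the best cheating
probability for three messages has never been located more precisely than
somewhere between $1/\sqrt2$ and~$3/4$. We shall see that it is at
neither end, and that it lies between $0.7413$ and~$0.7491$.

\section{Below Three Quarters}

Here is the idea. On some occasions, Alice lets Bob choose the outcome.
The rest of the time she proposes a bit, and her proposal is either
\emph{firm} or \emph{soft}. A firm proposal stands. A soft one is usually
returned to her for a retoss, in which it is overturned with small
probability~$\beta$, but with small probability~$v$ Bob lets it stand too.
This option hurts a dishonest Alice, who cannot count on getting her
retoss. It also helps a dishonest Bob, in two ways. If he dislikes the
proposal, he can always ask for the retoss, and we simply pay for that. If
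he likes it, he can let it stand more often than he should. Quantum
mechanics takes almost all the profit out of this second trick. Firm and
soft proposals travel in superposition, and Alice checks that those which
Bob lets stand come back with the right amplitudes.

It is easiest to describe a whole family of protocols at once. Take a
probability distribution $p(x,y)$ on a product of two finite sets, with
positive marginals $p(x)$ and~$p(y)$. For each $y$, take a distribution
$q(c|y)$ on bits, so that $\sum_y p(y)q(c|y)=1/2$ for $c=0,1$. Define
$p(y|c)=2p(y)q(c|y)$ and the unit vectors
\[
\ket{\theta_y}=\sum_x\sqrt{p(x|y)}\,\ket{x}_A\ket{x}_{A'}\,,\qquad
\ket{\eta_c}=\sum_y\sqrt{p(y|c)}\,\ket{y}_{B'}\ket{y}_{B}\,.
\]
\begin{enumerate}
\item Alice prepares $\sum_x\sqrt{p(x)}\,\ket x_A\ket x_{A'}$ and
sends~$A'$.
\item Bob applies the isometry
$\ket x_{A'}\mapsto\ket x_{A'}\sum_y\sqrt{p(y|x)}\,\ket y_{B'}\ket y_B$.
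He keeps $B$ and sends $A'$ and~$B'$.
\item Alice performs the measurement in which outcome $c\in\{0,1\}$ has
Kraus operator
\[
K_c=\sum_y\sqrt{q(c|y)}\;\bra{\theta_y}_{AA'}\otimes\proj y_{B'}\,,
\]
and the remaining outcome makes her abort.\footnote{This is a legitimate
measurement, because
$K_0^\dagger K_0+K_1^\dagger K_1=\sum_y\proj{\theta_y}\otimes\proj y$ is
a projector. Note that Alice does not measure~$y$.} On outcome $c$, she
outputs $c$ and sends it to Bob along with~$B'$.
\end{enumerate}
On receiving $c$ and $B'$, Bob tests whether $B'B$ is in
state~$\ket{\eta_c}$ and outputs $c$ if it is. In all other cases he
aborts.

If both are honest, the state after the second step is
$\sum_y\sqrt{p(y)}\,\ket{\theta_y}\ket y\ket y$, which $K_c$ maps to
$\ket{\eta_c}/\sqrt2$. The coin is therefore fair, the parties agree, and
nobody aborts. If one of them is dishonest, the damage can be bounded by
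writing down a few numbers. In the sums below, terms with a zero numerator
are omitted, and every other denominator is required to be positive.

\begin{lemma}\label{cert}
Fix a bit $c$.
\begin{enumerate}
\item[(i)] If numbers $a(y)\ge0$ satisfy $\sum_y p(y|x)a(y)\le1$ for
all~$x$, then $P_{A,c}\le\sum_y p(y|c)/a(y)$.
\item[(ii)] If numbers $b(x)\ge0$ satisfy
$\sum_x q(c|y)p(x|y)/b(x)\le1$ for all~$y$, then
$P_{B,c}\le\sum_x p(x)b(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a vector $\ket z=\sum_i z_i\ket i$ and weights $w_i\ge0$, the
Cauchy--Schwarz inequality says that
\begin{equation}\label{cs}
\proj z\;\le\;\Big(\sum_i |z_i|^2/w_i\Big)\sum_i w_i\proj i\,.
\end{equation}
(i) Let $D=\sum_y a(y)\proj y$ act on $B$. Whatever Alice sends first, the
diagonal of the state of $B$ is a mixture of the distributions
$p(\cdot|x)$, and nothing she does later can change it. Hence $D$ has
expectation at most~$1$. By~(\ref{cs}),
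$\proj{\eta_c}\le\big(\sum_y p(y|c)/a(y)\big)\,I_{B'}\otimes D$, which
bounds the probability that Bob outputs~$c$.

(ii) Let $G=\sum_x b(x)\proj x$ act on $A$. By~(\ref{cs}),
$q(c|y)\proj{\theta_y}\le G\otimes I_{A'}$ for every $y$, so
$K_c^\dagger K_c\le G\otimes I_{A'B'}$. Bob never touches $A$, and
therefore $G$ has expectation $\sum_x p(x)b(x)$ whatever he sends back.
\end{proof}

Now for the numbers. Alice's symbol $x$ is one of five: $o$ (over to Bob),
or $f_s$ or $g_s$ (a firm or a soft proposal of the bit~$s$). Bob's symbol
$y$ is one of six: $d_s$ (decide on~$s$), $k_s$ (keep~$s$) or $r_s$
(retoss). Choose $0<\beta,v<1$, $u\ge0$ and $w>\kappa$, where
$\kappa=v\beta/(1-\beta)$, and let $N=2(u+w+1)$. For $s=0,1$, the
non-zero probabilities are as follows.\footnote{If $u=0$, delete the
symbols $o$, $d_0$ and~$d_1$.}
\[
\begin{array}{c|cccc}
(x,y)&(o,d_s)&(f_s,k_s)&(g_s,k_s)&(g_s,r_s)\\ \hline
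N\,p(x,y)&u&w&v&1-v\\
q(s|y)&1&1&1&1-\beta
\end{array}
\]
The table is symmetric under the exchange of $0$ and~$1$. So the honest
coin is fair, and it suffices to study a cheater who wants~$0$.

Against Alice, take
\[
a(d_0)=2,\quad a(k_0)=a(r_0)=1,\quad a(r_1)=\frac1{1-v},\quad
a(d_1)=a(k_1)=0 .
\]
Then $\sum_y p(y|x)a(y)$ is $0$ for $x=f_1$ and $1$ for the four other
values of~$x$. Lemma~\ref{cert}(i) gives
\begin{align}
P_A&\le\frac2N\Big(\frac u2+(w+v)+(1-v)(1-\beta)+(1-v)^2\beta\Big)
\nonumber\\
&=\frac{u+2w+2-2\beta v(1-v)}{N}\,.\label{PA}
\end{align}
Against Bob, take
\[
b(o)=1,\quad b(f_0)=\frac{w}{w-\kappa},\quad b(g_0)=1-\beta,\quad
b(g_1)=\beta,\quad b(f_1)=0 .
\]
The sum in the hypothesis of Lemma~\ref{cert}(ii) is empty for $y=d_1$ and
$y=k_1$, and it consists of a single term equal to~$1$ for
$y=d_0,r_0,r_1$. For $y=k_0$ it is
\[
\frac1{w+v}\Big((w-\kappa)+\frac v{1-\beta}\Big)=1 ,
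\]
because $v/(1-\beta)=v+\kappa$. Therefore
\begin{equation}\label{PB}
P_B\le\frac{2u+1+w^2/(w-\kappa)}{N}\,.
\end{equation}

Adding the two bounds shows why the scheme works:
\[
P_A+P_B\le\frac32+\frac1N\Big(\frac{w\kappa}{w-\kappa}
-2\beta v(1-v)\Big).
\]
When $\beta$ and $v$ are small, the first term in the parentheses is about
$\beta v$ and the second is about twice as large. We have crossed the line
of Spekkens and Rudolph, and $u$ is still free to balance the two parties.

\begin{theorem}\label{upper}
There is a three-message protocol with cheating probability at most
\[
\frac{1651}{2204}=\frac34-\frac1{1102}<0.7491 .
\]
\end{theorem}

\begin{proof}
Take $\beta=1/6$, $v=1/7$, $w=2/7$ and $u=535/441$, so that $\kappa=1/35$
and $w/(w-\kappa)=10/9$. After multiplication by $441$, the four weights
in the table are $535$, $126$, $63$ and $378$, and $N$ becomes~$2204$. The
numerator of~(\ref{PA}) becomes $535+252+882-18=1651$, and that
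of~(\ref{PB}) becomes $1070+441+140=1651$.
\end{proof}

The registers have dimensions five and six, so all of this fits on a
handful of qubits.\footnote{The conjecture of~\cite{NST} is not
contradicted. In the family to which it applies, the parties commit to two
independent bits and the outcome is their exclusive-or. Here, Bob's symbol
depends on Alice's.}

The gain is larger when one party needs more protection than the other.
Suppose that Bob must be held to $P_B\le\frac12+\varepsilon$. The earlier
three-message protocols then give $P_A=1-\varepsilon$, whereas Kitaev's
bound says that $P_A\ge1/(1+2\varepsilon)\ge1-2\varepsilon$ for any number
of messages. Three messages suffice to recover the missing factor of two,
so that to first order nothing is gained by talking longer.

\begin{theorem}\label{slope}
For every $\varepsilon>0$, there is a three-message protocol with
$P_B\le\frac12+\varepsilon$ and
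$P_A\le1-2\varepsilon+8\varepsilon^{3/2}$.
\end{theorem}

\begin{proof}
By continuity, there is a $\delta$ with $0<\delta<(\sqrt5-1)/2$ and
$\varepsilon=\delta^2/(4(1-\delta-\delta^2))$. It satisfies
$\delta\le2\sqrt\varepsilon$. Take $u=0$, $w=1$ and $\beta=v=\delta$, so
that $\kappa=\delta^2/(1-\delta)<1$. Then (\ref{PB}) reads
$P_B\le\frac12+\varepsilon$, and (\ref{PA}) reads
\[
P_A\le1-\tfrac12\delta^2(1-\delta)=1-2\varepsilon(1-2\delta+\delta^3)
\le1-2\varepsilon+8\varepsilon^{3/2}.\qedhere
\]
\end{proof}

\section{Beyond Kitaev's Bound}

One part in a thousand may seem a meagre harvest. Could a cleverer
three-message protocol go all the way down to~70.7\%? Could two messages
do what we did in three? The answer is no on both counts, with no
restriction on the shape of the protocol or the size of its messages.

As usual, we let the honest parties keep all their random choices,
measurement records and discarded systems in private quantum registers.
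Their operations become isometries followed by one final measurement each,
and a cheater sees no difference. We shall use two standard facts about
the fidelity $F(\alpha,\sigma)=\|\sqrt\alpha\sqrt\sigma\|_1$, both proved
in~\cite[Section~3.2]{watrous}. The first is Uhlmann's theorem:
$F(\alpha,\sigma)$ is the largest overlap between a purification of
$\alpha$ and one of~$\sigma$, and it can be attained from any given
purifications by an isometry on the purifying system. The second is the
formula
\begin{equation}\label{fid}
F(\alpha,\sigma)=\inf_{Z>0}\ \tfrac12\big(\tr\,\alpha Z+\tr\,\sigma
Z^{-1}\big).
\end{equation}

Two messages are quickly disposed of.\footnote{This proposition is
elementary and may well be folklore.}

\begin{proposition}\label{two}
A protocol with at most two messages has cheating probability
$P\ge(2+\sqrt2\,)/4>0.85$.
\end{proposition}

\begin{proof}
Alice prepares $\ket\psi$ on $A\otimes M$ and sends $M$. Bob's output is
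determined by a measurement on $M$, with operators $T_0$ and $T_1$ for the
two bits. Restrict $M$ to the support of the honest message, which can
only hinder a dishonest Alice. Then $T_0+T_1=I$. Alice may send an
eigenvector of either operator, so the spectrum of $T_0$ lies in
$[1-P,P]$. Moreover, $\bra\psi T_0\ket\psi=1/2$.

Condition the honest state after Bob's move on his output being~$0$. On
this pure state Alice outputs $0$ with certainty, and its marginal on $A$
is that of the unit vector $\sqrt{2T_0}\,\ket\psi$. By Uhlmann's theorem
and the concavity of the square root,
\[
P\ge P_{B,0}\ge2\bra\psi\sqrt{T_0}\ket\psi^2
\ge\tfrac12\big(\sqrt P+\sqrt{1-P}\,\big)^2=\tfrac12+\sqrt{P(1-P)}\,.
\]
Since $P(1-P)=\frac14-(P-\frac12)^2$, this gives
$(P-\frac12)^2\ge\frac18$.
\end{proof}

Three messages put up more of a fight. Kitaev's argument considers two
cheaters who want the same outcome. We shall add a third one: Bob again,
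this time wanting the other outcome.

\begin{theorem}\label{lower}
Every three-message protocol satisfies
\[
P_{B,1}+0.8\,P_{B,0}+1.911\,P_{A,0}\ge\frac{619}{225}\,.
\]
In particular, its cheating probability is at least
$619/(225\cdot3.711)>0.7413$.
\end{theorem}

A general three-message protocol goes like this. Alice prepares $\ket\psi$
on $A\otimes M_1$ and sends~$M_1$. Bob applies an isometry
$V:M_1\to M_2\otimes B$ and sends~$M_2$. Call the honest state at this
point $\ket\phi=V\ket\psi$. Alice applies an isometry
$U:A\otimes M_2\to A_1\otimes M_3$, sends $M_3$, and obtains her output by
measuring $A_1$, with projectors $\Pi_0$ and $\Pi_1$ for the two bits.
Finally, Bob measures $M_3\otimes B$. From now on, tensor products with
the identity are left implicit and $\ex X$ stands for
$\bra\phi X\ket\phi$. The operators $E_c=U^\dagger\Pi_cU$ act on
$A\otimes M_2$ and satisfy $E_c\ge0$, $E_0+E_1\le I$ and $\ex{E_c}=1/2$.
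It follows that
\begin{equation}\label{complete}
(I-E_1)\ket\phi=E_0\ket\phi\,.
\end{equation}

The first step is to replace the cheaters by operators, in the manner of
Kitaev.

\begin{lemma}\label{dual}
For every $\varepsilon>0$, there are operators $Y_0,Y_1\ge0$ on $A$ and
$Z>0$ on $B$ such that
\[
Y_c\ge E_c,\quad \ex{Y_c}\le P_{B,c}+\varepsilon,\quad
V^\dagger ZV\le I,\quad 2\ex{E_0Z^{-1}}\le P_{A,0}+\varepsilon .
\]
\end{lemma}

\begin{proof}
Let $\rho$ be the marginal of $\ket\psi$ on $A$. A dishonest Bob holds a
purification of $\rho$, so he can leave $A\otimes M_2$ in any state $\tau$
with $\tr_{M_2}\tau=\rho$. Thus $P_{B,c}$ is at least the maximum of
$\tr\,E_c\tau$ over such states. The dual of this semidefinite program is
to minimize $\tr\,\rho Y$ subject to $Y\otimes I_{M_2}\ge E_c$. The primal
is feasible and the dual is strictly feasible, so their values coincide.
This provides~$Y_c$.

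On the unit vector $\ket\chi=\sqrt2\,\Pi_0U\ket\phi$, Bob outputs $0$ with
certainty, so his measurement operator for $0$ is at least $\proj\chi$.
The marginal of $\ket\chi$ on $B$ is
$\sigma=2\,\tr_{AM_2}(E_0\proj\phi)$. Let a dishonest Alice send a state
$\xi$ and keep its purification. After Bob's reply, she holds a
purification of his state $\alpha_\xi=\tr_{M_2}V\xi V^\dagger$. By
Uhlmann's theorem, she can then make him output $0$ with probability at
least $F(\alpha_\xi,\sigma)^2$.

Now apply~(\ref{fid}) with $\alpha=\alpha_\xi$. The expression under the
infimum is continuous, affine in $\xi$ and convex in~$Z$, and $\xi$ ranges
over a compact convex set. By the minimax theorem~\cite{sion}, the maximum
over $\xi$ and the infimum over $Z$ can be exchanged:
\[
\sqrt{P_{A,0}}\ \ge\ \inf_{Z>0}\tfrac12\big(\|V^\dagger ZV\|
+\tr\,\sigma Z^{-1}\big)
\ \ge\ \inf_{Z>0}\sqrt{\|V^\dagger ZV\|\;\tr\,\sigma Z^{-1}}\,.
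\]
The last product does not change when $Z$ is rescaled. Choose a nearly
optimal $Z$ with $\|V^\dagger ZV\|=1$, and note that
$\tr\,\sigma Z^{-1}=2\ex{E_0Z^{-1}}$.
\end{proof}

Being on Bob's side, $Z$ commutes with $Y_c$ and~$E_c$. For any $L\ge0$ on
$A$, we have
\begin{equation}\label{steer}
\ex{LZ}=\bra\psi L\otimes V^\dagger ZV\ket\psi\le\ex L\,,
\end{equation}
and in particular
\begin{equation}\label{kit}
\ex{E_0Z}\le\ex{Y_0Z}\le\ex{Y_0}\le P_{B,0}+\varepsilon\,.
\end{equation}
One application of Cauchy--Schwarz to $\ex{E_0Z}\ex{E_0Z^{-1}}$ would now
give Kitaev's bound. Instead, we apply (\ref{steer}) a second time, with
$L=\mu(Y_1)$, where $\mu$ is the continuous non-negative function
\[
\mu(b)=\begin{cases}
\frac83-3b&\text{if }0\le b\le\frac23,\\[2pt]
(\frac43-b)^2/b&\text{if }\frac23\le b\le\frac43,\\[2pt]
0&\text{if }b\ge\frac43.
\end{cases}
\]
We shall also need, for $a>0$,
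\[
\Gamma(a)=\frac83\Big(a-1-\frac{1.3\,(a-1.05)^2}{a}\Big)
=\frac{346}{75}-0.8\,a-\frac{3.822}{a}\,.
\]
(All decimals in the proof of Theorem~\ref{lower} are exact.) Call a
function on $[0,\infty)$ \emph{admissible} if it has the form
$b\mapsto C+\gamma b$ or $b\mapsto C-\gamma/(b+\lambda)$, with $C$ real,
$\gamma\ge0$ and $\lambda>0$. An admissible function $h$ is concave. It is
also operator monotone, meaning that $0\le E\le Y$ implies $h(E)\le h(Y)$,
because inversion reverses the order of positive definite operators.

\begin{lemma}\label{scalar}
For every $a>0$, there is an admissible function $h_a$ such that
$h_a(0)\ge\Gamma(a)$, $h_a(1)\ge8/9$, and
\begin{equation}\label{under}
h_a(b)\le b+(a-1)\mu(b)\qquad\text{for all }b\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
From the identities
\begin{align*}
(\tfrac43-b)^2-b\,(\tfrac83-3b)&=4(b-\tfrac23)^2,\\
(\tfrac43-b)^2-\tfrac{16}{27}(\tfrac83-3b)&=(b-\tfrac49)^2,
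\end{align*}
and from $\frac{16}{27}<\frac23$, we see that for all $b\ge0$,
\begin{equation}\label{mu}
\mu(b)\ge\tfrac83-3b,\qquad b\,\mu(b)\le(\tfrac43-b)^2,\qquad
\tfrac{16}{27}\,\mu(b)\le(\tfrac43-b)^2 .
\end{equation}

\emph{Case $a<1$.} Put $d=1-a$ and $\lambda=16a/(27d)$, and let
\[
h_a(b)=b-\frac{(\frac43-b)^2}{b+\lambda}
=\frac83+\lambda-\frac{(\frac43+\lambda)^2}{b+\lambda}\,.
\]
By (\ref{mu}),
$d\,\mu(b)(b+\lambda)=d\cdot b\mu(b)+a\cdot\frac{16}{27}\mu(b)
\le(\frac43-b)^2$, which is~(\ref{under}). Next,
$h_a(1)=1-1/(9(1+\lambda))\ge8/9$. Finally, $h_a(0)=-3d/a$, so that
\[
h_a(0)-\Gamma(a)=\frac8{3a}\big(0.3\,d^2+0.005\,d+0.00325\big)>0 .
\]

\emph{Case $1\le a\le4/3$.} Let $h_a(b)=b+(a-1)(\frac83-3b)$, whose slope
$4-3a$ is non-negative. Then (\ref{under}) follows from~(\ref{mu}). Also,
$h_a(1)=1-(a-1)/3\ge8/9$ and $h_a(0)=\frac83(a-1)\ge\Gamma(a)$.

\emph{Case $a>4/3$.} The right-hand side of (\ref{under}) decreases on
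$[0,\frac23]$ and increases on $[\frac43,\infty)$. In between, it equals
\[
ab+\frac{16(a-1)}{9b}-\frac83(a-1)\ \ge\
\frac83\Big(\sqrt{a(a-1)}-(a-1)\Big).
\]
Let $h_a$ be this last constant. In terms of $t=\sqrt{1-1/a}$, which lies
between $\frac12$ and~$1$, we have
$h_a=\frac83a(t-t^2)=\frac83\,t/(1+t)\ge8/9$. Since
$a-1=at^2$ and $(a-1.05)/a=(21t^2-1)/20$, we also have
\[
h_a-\Gamma(a)=\frac{a}{1500}\,R(t),\qquad
R(t)=5733\,t^4-8546\,t^2+4000\,t+13 .
\]
Writing $z=t-0.7$, we find
\[
R(t)=1.9533-98.724\,z+\big(5733\,(t^2+1.4\,t+1.47)-8546\big)z^2 .
\]
For $t\ge\frac12$, the coefficient of $z^2$ exceeds $5000$. Hence
$R(t)\ge1.9533-98.724^2/20000>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Take the operators of Lemma~\ref{dual}. For each eigenvalue $a$ of $Z$,
let $\ket{\phi_a}$ be the projection of $\ket\phi$ onto the corresponding
eigenspace. This projection acts on $B$, so (\ref{complete}) holds for
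$\ket{\phi_a}$ as well. We use, in order, inequality~(\ref{steer}) with
$L=\mu(Y_1)$, inequality~(\ref{under}), operator monotonicity with
$Y_1\ge E_1$, concavity on $[0,1]$, and~(\ref{complete}) with the bounds
on $h_a(0)$ and~$h_a(1)$:
\begin{align*}
\ex{Y_1}
&\ge\sum_a\bra{\phi_a}\,Y_1+(a-1)\mu(Y_1)\,\ket{\phi_a}\\
&\ge\sum_a\bra{\phi_a}\,h_a(Y_1)\,\ket{\phi_a}\\
&\ge\sum_a\bra{\phi_a}\,h_a(E_1)\,\ket{\phi_a}\\
&\ge\sum_a\bra{\phi_a}\,h_a(0)(I-E_1)+h_a(1)E_1\,\ket{\phi_a}\\
&\ge\ex{E_0\,\Gamma(Z)}+\tfrac89\ex{E_1}\,.
\end{align*}
Since $\ex{E_0}=\ex{E_1}=1/2$, the last line equals
\[
\frac{173}{75}+\frac49-0.8\,\ex{E_0Z}-3.822\,\ex{E_0Z^{-1}}\,.
\]
Now $173/75+4/9=619/225$. Bound $\ex{E_0Z}$ by~(\ref{kit}), bound
$\ex{Y_1}$ and $\ex{E_0Z^{-1}}$ by Lemma~\ref{dual}, and let $\varepsilon$
tend to~$0$.
\end{proof}

So three messages are necessary and sufficient to beat~75\%, and they
cannot reach~74\%. The interval that contains their optimum has shrunk
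from more than four percentage points to less than one, but I have not
closed it. One place to look is $P_{A,1}$, which the proof of
Theorem~\ref{lower} never uses. The obstacle is that the operator
representing this fourth cheater need not commute with~$Z$. Nor do I know
whether a fourth message helps, or how many it takes to get below~74\%.

\section*{Acknowledgement}

Several of the tools above belong to other people. Having Alice begin by
proposing a bit, which the rest of the protocol may overturn, is an idea
of Chailloux and Kerenidis~\cite{CK}. Testing the amplitudes of a state
that Bob returns is the mechanism behind the weak coin-tossing of Spekkens
and Rudolph~\cite{SR2}. Certifying security with dual operators is
Kitaev's method~\cite{ABDR}, and Lemma~\ref{dual} and
inequality~(\ref{kit}) are instances of it. The use of operator monotone
functions comes from the point games of Kitaev and Mochon~\cite{mochon},
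which Miller~\cite{miller} has also used for a lower bound. What is new
here is the protocol, and the inequality that ties the two outcomes
together in Theorem~\ref{lower}.

\end{document}
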